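# WKB series in quasi-linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the cost of computing the integrated WKB terms $\oint\sigma'_{2k}dx$. There are three main results. (i) For a fixed polynomial or rational potential, and for a linear system of any order with rational coefficients, the first $n$ of them are reduced to a fixed finite set of integrals in $n(\log n)^{O(1)}$ arithmetic operations. The methods known to us need at least of order $n^2$. For polynomial potentials with rational coefficients and simple turning points the cost is $O(n^2\log^3n)$ bit operations, which is optimal up to the logarithmic factor. (ii) For an arbitrary analytic potential, no addition of total derivatives brings $\sigma'_{2n}$ below $e^{0.56\sqrt n}$ terms when $n$ is large. (iii) For $V(x)=x^N$ we obtain a linear law for the coefficients of the quantization condition, and for $N=4$ the exact power of 2 in their denominators.

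PACS numbers: 03.65.Sq, 03.65.Ge, 02.70.Wz

## 1 Introduction

The Bohr–Sommerfeld rule is the first term of a series in $\hbar$, which Dunham (1932) wrote down to all orders. The series generally diverges. Its resummation was discovered, and is still tested, by examining terms of high order (Balian *et al* 1979, Voros 1983), so it matters how quickly these terms can be found.

Bender *et al* (1977) noticed that the integrands shrink when total derivatives are removed, and they computed the first terms for $V=x^N$. Robnik and Romanovski (2000) turned both observations into algorithms. For a general potential they reduced $\sigma'_{2n}$ to at most $p(2n)-p(2n-1)$ terms, where $p$ is the partition function. For $x^N$ they gave a quadratic recurrence with two indices, which takes of order $n^4$ operations, and reached $n=190$ for the quartic oscillator. Noreen and Olaussen (2013) later reached $n=852$.

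More recent methods use the holomorphic anomaly equation (Codesido and Mariño 2018), operators of Picard–Fuchs type (Fischbach *et al* 2019, Türe and Ünsal 2026), or the reduction of rational integrals (Meynig 2024). Chervov *et al* (2026) obtain a related expansion for a difference equation in $O(n^2)$ operations. All these methods advance one order at a time, and at order $k$ they handle an expression of size at least proportional to $k$. We know of no earlier method that costs less than $n^2$.

In this paper we lower the exponent from 2 to 1. We sum over the order of the pole in $x$ and carry all powers of $\hbar$ along together. The generating function of the integrals then becomes a product of $O(n)$ matrices of fixed size, and the individual functions $\sigma'_k(x)$ are never formed. We also prove that the formulae valid for all potentials admit no comparable shortening.

Several ingredients are known. The linear equation for the diagonal resolvent is classical (Gelfand and Dikii 1975), and its matrix form appears in Nenciu (1993) and Bergère and Eynard (2009). We lower the orders of poles by Hermite's method, as in Trager (1984) and Kedlaya (2001). We multiply matrices by binary splitting (Chudnovsky and Chudnovsky 1990), in the way used for orthogonal expansions by Bostan *et al* (2010).

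Substituting $\psi=e^{\sigma/\hbar}$ in $-\hbar^2\psi''+V\psi=E\psi$ gives
$$\sigma'^2+\hbar\sigma''=Q,\qquad Q=V-E,\qquad \sigma=\sum_{k\ge0}\hbar^k\sigma_k. \tag{1}$$
For a contour $\gamma$ around two turning points the quantization condition is
$$\frac1{2\mathrm i}\sum_{k\ge0}\hbar^{2k}\oint_\gamma\sigma'_{2k}\,dx=\pi\hbar\left(n_q+\tfrac12\right). \tag{2}$$
Put $y=\sigma'_0$, so that $y^2=Q$, and put $h=\hbar^2$. For a vector $\nu$ of non-negative integers write $L(\nu)=\sum j\nu_j$, $|\nu|=\sum\nu_j$ and $Q^{(\nu)}=\prod_{j\ge1}(Q^{(j)})^{\nu_j}$. By induction from (1) (Robnik and Romanovski 2000), $\sigma'_m$ is a rational linear combination of the monomials
$$Q^{(\nu)}\,y^{1-m-2|\nu|},\qquad L(\nu)=m. \tag{3}$$
The sign $\equiv$ denotes equality up to a total derivative, and $[f]$ is the class of $f$.

We work over a field $K$ of characteristic zero. Polynomials of degree $n$ can be multiplied in $O(M(n))$ operations, where $M(n)=n\log n\log\log n$. The same bound holds for division, for the shift $x\to x+a$, and for $n$ terms of the expansion of a fixed algebraic function (see von zur Gathen and Gerhard 2013). Constants in $O(\cdot)$ may depend on the equation, but not on $n$.

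## 2 An algorithm for computing the integrals of $\sigma'_{2k}$

We first replace (1) by a linear equation. Let
$$R=\sum_{k\ge0} h^kR_k=\Big(\sum_{k\ge0} h^k\sigma'_{2k}\Big)^{-1}.$$
The part of (1) that is odd in $\hbar$ gives $\sigma'=1/R+\hbar R'/(2R)$. The even part and its derivative are then
$$QR^2-\frac h4\,(2RR''-R'^2)=1,\qquad hR'''=4QR'+2Q'R. \tag{4}$$
The expression for $\sigma'$ also shows that, for any series $T$,
$$R\,(2\sigma'T+\hbar T')=2T+\hbar(RT)'.$$
Let $\theta=\hbar\,\partial/\partial\hbar$, and let $\partial_Q$ be the derivative with respect to a constant added to $Q$. By (1), the bracket on the left equals $2Q$ for $T=(1-\theta)\sigma'$, and it equals $1$ for $T=\partial_Q\sigma'$. Hence
$$QR_k\equiv(1-2k)\,\sigma'_{2k},\qquad R_k\equiv2\,\partial_Q\sigma'_{2k}. \tag{5}$$

Now let $Q\in K[x]$ have degree $N\ge2$ and simple zeros. We will show the following.

**(I)** *Constants $c_{k,\ell}\in K$ such that*
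$$\sigma'_{2k}\equiv\sum_{\ell=0}^{N-2}c_{k,\ell}\,\frac{x^\ell}{y},\qquad 0\le k\le n, \tag{6}$$
*can be computed, all together, in $O(M(n)\log n)$ operations in $K$. For $K=\mathbb Q$ they can be computed in $O(n^2\log^3n)$ bit operations.*

The constants do not depend on the contour, so (6) gives the integrals over all cycles at once.

Dividing $Q$ by a constant $q$ multiplies $\sigma'_{2k}/y$ by $q^k$, so we may take $Q$ monic. Write each $m\ge0$ as $m=jN-\ell$ with $0\le\ell<N$, and put
$$u_m=x^\ell Q^{-j}=x^{-m}\big(1+O(1/x)\big).$$
The $u_m$ with $m_0\le m\le JN$ form a basis of the rational functions that have denominator $Q^J$ and are $O(x^{-m_0})$ at infinity.

By (3), $\sigma'_{2k}/y$ has denominator $Q^{3k}$ and is $O(x^{-(N+2)k})$. The same then holds for the coefficient $U_k$ of $h^k$ in $U=yR$. Therefore
$$U=\sum_{m\ge0}f_m(h)\,u_m,\qquad f_0=1, \tag{7}$$
where the $f_m$ are polynomials, and $h^k$ occurs in $f_m$ only if $(N+2)k\le m\le3Nk$.

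The second equation in (4) reads $4U'=h\,y^{-1}(U/y)'''$. The functions $u_m'$ and $y^{-1}(u_m/y)'''$ have denominators $Q^{j+1}$ and $Q^{j+4}$. Taking account of their orders at infinity, we get
$$u_m'=-m\,u_{m+1}+\sum_{i=2}^{2N}\alpha_{m,i}\,u_{m+i},\qquad y^{-1}(u_m/y)'''=\sum_{i=N+3}^{5N}\beta_{m,i}\,u_{m+i}.$$
For each $\ell$ the numerators have bounded degree in $x$ and degree at most 3 in $j$. So $\alpha_{m,i}$ and $\beta_{m,i}$ are polynomials in $j$ of degree at most 3, which are found once by dividing by $Q$. We set them to zero outside the ranges shown. Comparing coefficients of $u_{m+1}$ gives
$$4m\,f_m=\sum_{i=2}^{5N}\big(4\alpha_{m+1-i,i}-h\,\beta_{m+1-i,i}\big)f_{m+1-i},\qquad m\ge1, \tag{8}$$
where terms with a negative index are omitted.

Next we need the classes $w_m=[y\,u_m]$, written as vectors in $K^{N-1}$ as in (6). Since $Q$ and $Q'$ are coprime, we have $x^\ell=g_\ell Q+\tilde g_\ell Q'$ with $\deg g_\ell\le N-2$ and $\deg\tilde g_\ell\le N-1$. Integration by parts gives
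$$x^\ell y^{1-2j}\equiv\Big(g_\ell+\frac{2\tilde g_\ell'}{2j-3}\Big)y^{3-2j},\qquad j\ge2. \tag{9}$$
The cases $j\le1$ follow from $Q'/y\equiv0$ and $(N+2)y\equiv(NQ-xQ')/y$. Thus each $w_m$ is obtained from earlier ones in $O(1)$ operations. As $QR=yU$, formulae (5) and (7) yield
$$\sum_{k\ge0}(1-2k)\,h^k\,[\sigma'_{2k}]=\sum_{m\ge0}f_m(h)\,w_m. \tag{10}$$
Modulo $h^{n+1}$ only the terms with $m\le3Nn$ contribute.

Let $X_m$ be the column consisting of $f_m,\dots,f_{m-5N+2}$ and the partial sum $\sum_{i\le m}f_iw_i$. By (8), $X_m=C_m(h)X_{m-1}$, where $C_m$ has size $6N-2$ and degree at most 1 in $h$. So (10) can be read from
$$X_{3Nn}=C_{3Nn}(h)\cdots C_2(h)\,C_1(h)\,X_0. \tag{11}$$
We compute the two halves of this product recursively and multiply them. The cost $\tau(m)$ for $m$ factors satisfies $\tau(m)\le2\tau(m/2)+O(M(m))$, so $\tau(m)=O(M(m)\log m)$. This proves the first bound. The same argument, to which we refer as binary splitting, applies to any matrices of bounded size and bounded degree.

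Let now $K=\mathbb Q$. By (9), the $w_m$ with $m\le3Nn$ have a common denominator $d^{3n+1}(6n-3)!!$ for a fixed integer $d$, and numerators of $O(n\log n)$ bits. They are found with $O(n)$ operations on integers of that length.

Replace the $w_m$ by these numerators, and multiply $C_m$ by $m$ times a fixed integer. All entries become integer polynomials, with coefficients of $O(\log n)$ bits apart from the factors $w_m$. The matrices are block triangular, so each term in an entry of a product contains at most one factor $w_m$. All coefficients in all partial products therefore have $O(n\log n)$ bits.

Integers of $b$ bits can be multiplied in $O(b\log b)$ bit operations (Harvey and van der Hoeven 2021). We pack each polynomial into one integer. Each of the $O(\log n)$ levels of the recursion then costs $O(n^2\log^2n)$. Bringing the $O(n)$ final fractions to lowest terms costs $O(n^2\log^3n)$. □

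The energy may also be kept as a variable. Let $\delta(E)$ be the discriminant of $V-E$. By (8) and (9), $\delta^{3n}c_{k,\ell}$ is a polynomial in $E$ of degree $O(n)$. Running the algorithm at $O(n)$ energies and interpolating gives all the rational functions $c_{k,\ell}(E)$ in $O(nM(n)\log n)$ operations. This is within logarithmic factors of the number of coefficients allowed by the degree bound.

## 3 An algorithm for rational potentials and for systems

Section 2 used the form of $Q$ both to start the recurrence and to choose a basis. We now remove this dependence. Consider
$$\hbar Y'=A(x,\hbar)\,Y,\qquad A=\sum_i\hbar^iA_i(x), \tag{12}$$
where $A$ is an $r\times r$ matrix, rational in $x$ and polynomial in $\hbar$. We take $K$ algebraically closed. The algorithm uses only finitely many constants, so it runs in a fixed finite extension of the field of definition.

Let the algebraic function $\lambda_0$ be a simple eigenvalue of $A_0$, and let $F=K(x,\lambda_0)$. There is a formal solution $Y=v\exp(\hbar^{-1}\int\lambda\,dx)$, where $\lambda=\sum\hbar^k\lambda_k$ and $v=\sum\hbar^kv_k$ have coefficients in $F$ and $v_0\ne0$. Indeed, the equation
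$$\hbar v'=(A-\lambda)v \tag{13}$$
prescribes $(A_0-\lambda_0)v_k-\lambda_kv_0$ in terms of lower orders, and this can be solved because $\lambda_0$ is simple. For the Schrödinger equation, $Y=(\psi,\hbar\psi')$, $v=(1,\sigma')$ and $\lambda=\sigma'$. We will show the following.

**(II)** *There are functions $\phi_1,\dots,\phi_d\in F$, independent of $n$, such that constants $c_{k,i}$ with $\lambda_k\equiv\sum_ic_{k,i}\phi_i$ for $2\le k\le n$ can be computed in $O(M(n)\log n)$ operations.*

This covers all rational potentials, with turning points and poles of any order, and scalar equations of higher order. After a change of variable it also covers potentials rational in $e^x$, such as that of Mathieu.

*1) The linear problem.* Applying the construction of $v$ to $-A^{\mathsf T}$ gives a row $v^*$. The product $v^*v$ is invertible because $\lambda_0$ is simple. After dividing by it we have $v^*v=1$ and $\hbar v^{*\prime}=-v^*(A-\lambda)$. The matrix $\Pi=vv^*=\sum\hbar^k\Pi_k$ satisfies
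$$\hbar\Pi'=[A,\Pi],\qquad\Pi^2=\Pi, \tag{14}$$
and $\Pi_0$ is the spectral projector of $A_0$ for $\lambda_0$.

Apply $1-\theta$ to (13), multiply on the left by $v^*$, and use the equation for $v^*$. The result is
$$(1-\theta)\lambda=\varphi+\hbar\,(v^*\theta v)',\qquad \varphi=\operatorname{tr}\big(\Pi\,(A-\theta A)\big).$$
Thus $(1-k)\lambda_k\equiv\varphi_k$, and it suffices to reduce the coefficients $\varphi_k$ of $\varphi$.

*2) The poles.* Let $\Sigma$ consist of $\infty$, the poles of $A$, and the points where a branch of $\lambda_0$ meets another eigenvalue. By a Möbius transformation we move two points outside $\Sigma$ to $0$ and $\infty$. Under it $A\,dx$ and $\lambda\,dx$ transform as differentials, and $\Pi$ as a function. Put $\Delta=\prod_{a\in\Sigma}(x-a)$.

For $k\ge1$, equations (14) give
$$[A_0,\Pi_k]=\Pi_{k-1}'-\sum_{i\ge1}[A_i,\Pi_{k-i}],\qquad \Pi_k-\Pi_0\Pi_k-\Pi_k\Pi_0=\sum_{0<i<k}\Pi_i\Pi_{k-i}.$$
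Relative to $\Pi_0$, the first equation determines the off-diagonal blocks of $\Pi_k$ and the second determines the diagonal blocks. Solving them requires only multiplication by fixed matrices that are regular outside $\Sigma$. So $\Pi$ is unique, and $\Pi_k$ is regular outside $\Sigma$. At infinity this is seen in the coordinate $1/x$.

Over $\Sigma$, the poles of $\Pi_k$ have order at most $c(2k-1)$ for a large constant $c$. This follows by induction. A quadratic term has order at most $c(2k-2)$, while the fixed matrices and one differentiation add a bounded amount.

Let $e=(e_1,\dots,e_s)$ be a $K[x]$-basis of the integral closure of $K[x]$ in $F$, and let $e_i^*$ be the dual basis for the trace. For some $m=O(n)$ and all $k\le n$,
$$\varphi_k=\Delta^{-m}\sum_ie_iP_i,\qquad P_i=\Delta^m\operatorname{Tr}_{F/K(x)}(\varphi_ke_i^*)\in K[x]. \tag{15}$$
As $\varphi_k$ is regular at infinity, $\deg P_i\le D=m\deg\Delta+c_0$ with $c_0$ fixed.

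*3) The reduction as a linear form.* Suppose we are given the Taylor coefficients of $\varphi_k$, up to order $D$, on the $s$ sheets over $x=0$. From them we recover the $P_i$ by (15). We then split $P_i/\Delta^m$ into its principal parts and a polynomial of degree at most $c_0$. All this costs $O(M(n))$.

Every branch point is a zero of $\Delta$, so $\Delta e'=eH$ for a polynomial matrix $H$. For $a\in\Sigma$, $z=x-a$ and a constant column $\zeta$,
$$\big(z^{-j}\Delta\,e\,\zeta\big)'=z^{-j}\,e\,\big(\Delta'-j\Delta/z+H\big)\zeta.$$
The matrix in the last bracket is a polynomial in $z$ of bounded degree. Its value at $z=0$ is $(1-j)\Delta'(a)+H(a)$, which is invertible for all $j$ greater than some $j_0$. Subtracting such a derivative removes the term $z^{-j}$ of the principal part and changes only a bounded number of the following terms.

After $O(n)$ such steps we are left with a combination of the functions $e_ix^\ell\Delta^{-j_0}$ with $\ell$ bounded. These functions are the $\phi_i$.

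The whole procedure is a linear program of cost $O(M(n))$ with $d$ outputs, and it is the same for every $k\le n$. By the transposition principle, the transpose of a linear map can be applied at the same cost, up to the number of inputs and outputs (Bürgisser *et al* 1997, chapter 13). So we can compute all $d$ rows of its matrix in $O(M(n))$ operations.

Denote the coefficient of $x^j$ by the superscript $[j]$. Each of the $d$ outputs is then a sum over the sheets of expressions
$$\sum_{j\le D}\Phi_j\,\varphi^{[j]}=\sum_{i\le D}\operatorname{tr}\big(\Pi^{[i]}\Lambda_i\big),\qquad\Lambda_i=\sum_{j=i}^D\Phi_j\,(A-\theta A)^{[j-i]}, \tag{16}$$
with known constants $\Phi_j$. The $\Lambda_i$ have bounded degree in $\hbar$ and are found by $O(1)$ polynomial multiplications. It remains to evaluate (16) modulo $\hbar^{n+1}$ on one sheet.

*4) The initial value of $\Pi$.* Consider any system $\hbar q(x)Y'=B(x,\hbar)Y$ with $q=\sum q_ix^i$ and $B=\sum B_i(\hbar)x^i$ polynomial and $q_0=1$. The quantities $Z_j=\hbar^jY^{[j]}$ satisfy
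$$(j+1)Z_{j+1}=\sum_{i\ge0}\hbar^iB_iZ_{j-i}-\sum_{i\ge1}\hbar^iq_i\,(j+1-i)\,Z_{j+1-i}. \tag{17}$$
This recurrence has bounded order and bounded degree in $\hbar$. So binary splitting gives the polynomial matrix $G_J$ with $Z_J=G_J(\hbar)Z_0$ in $O(M(J)\log J)$ operations.

Let $\mu=\lambda_0(0)$, and apply this to $\hbar Y'=(A-\mu)Y$. Then $G_J(0)=(A_0(0)-\mu)^J/J!$, which has rank $r-1$.

Since $0\notin\Sigma$, equation (13) can be solved with $v$ and $\lambda$ in $K[[x,\hbar]]$ and $v(0,0)\ne0$. For the solution $Y=v\exp(\hbar^{-1}\int_0^x(\lambda-\mu)dx)$ we get
$$J!\,G_J(\hbar)\,v(0,\hbar)=\Big(\hbar\frac d{dx}+\lambda-\mu\Big)^Jv\,\Big|_{x=0}.$$
Give $x$ weight 1 and $\hbar$ weight 2. Both $\hbar\,d/dx$ and multiplication by $\lambda-\mu$ raise the weight by at least 1. Consequently
$$G_{2I}(\hbar)\,v(0,\hbar)=O(\hbar^I). \tag{18}$$
Some minor of $G_{2I}$ of order $r-1$ is an invertible power series. By Cramer's rule, (18) therefore determines $v(0,\hbar)$ modulo $\hbar^I$, up to an invertible factor.

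The same argument for $-A^{\mathsf T}$ gives $v^*(0,\hbar)$. By the uniqueness of $\Pi$ we obtain $\Pi(0,\hbar)=vv^*/(v^*v)$ modulo $\hbar^I$. We take $I=D+n+1$. This step resembles the asymptotic iteration method of Ciftci *et al* (2003).

*5) The summation.* The first equation in (14) is a system of the kind just considered, so $Z_i=\hbar^i\Pi^{[i]}$ obeys a recurrence of the form (17). Adjoin to it
$$s_i=\hbar s_{i-1}+\operatorname{tr}(Z_i\Lambda_i),\qquad s_{-1}=0.$$
Then $s_D$ is $\hbar^D$ times (16). Binary splitting expresses $s_D$ as a linear form in $Z_0=\Pi(0,\hbar)$ whose coefficients are polynomials in $\hbar$. Since $Z_0$ is known modulo $\hbar^{D+n+1}$, we obtain (16) modulo $\hbar^{n+1}$. As $D=O(n)$, the total cost is $O(M(n)\log n)$. □

For the Schrödinger equation the ratio of the components of $v$ is $\sigma'$. So step 4 alone gives the values $\sigma'_0(x_0),\dots,\sigma'_n(x_0)$ at any regular point $x_0$ within the same bound.

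## 4 A limit to the simplification of the functions $d\sigma_k$

We now let $Q$ be arbitrary and regard its derivatives as independent variables. Add to $\sigma'_{2n}$ the derivative of any combination of the monomials $Q^{(\mu)}Q^{1/2-n-|\mu|}$ with $L(\mu)=2n-1$. Let $t(n)$ be the least number of monomials (3) that can remain.

Robnik and Romanovski (2000) proved $t(n)\le p(2n)-p(2n-1)$. Their reduced monomials are independent modulo derivatives, but this does not rule out a much shorter expression in other monomials. Fliegner *et al* (1994) make the same remark about heat kernel coefficients. We will show the following.

**(III)** *For every $n\ge1$,*
$$t(n)\ \ge\ \big(p(n)-p(n-1)\big)\,e^{-2\sqrt n}. \tag{19}$$

By the Hardy–Ramanujan formula (see Andrews 1976), it follows that $0.56\sqrt n\le\log t(n)\le3.63\sqrt n$ for large $n$. The proof is a rank argument of the kind used by Nisan and Wigderson (1997). The large rank comes from the positivity of a path integral.

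Introduce variables $z_j$ of weight $j$, with $z_0=1$. For $\kappa>0$ put
$$\mathcal E_\kappa=\Big(Q+\sum_{j\ge1}\frac{z_jQ^{(j)}}{j!}\Big)^{-\kappa},\qquad\mathcal D=\sum_{j\ge1}j\,z_{j-1}\frac\partial{\partial z_j}.$$
The coefficient of $z^\nu$ in $\mathcal E_\kappa$ is a nonzero multiple of $Q^{(\nu)}Q^{-\kappa-|\nu|}$. Hence every combination of these monomials with $L(\nu)=m$ equals $\chi(\mathcal E_\kappa)$ for a unique linear form $\chi$ on the polynomials of weight $m$. Its number of terms is the number of $\nu$ with $\chi(z^\nu)\ne0$.

We have $\mathcal E_\kappa'=\mathcal D\mathcal E_\kappa$. So the form attached to a total derivative vanishes on $\ker\mathcal D$.

Let $\omega$ be the standard Brownian bridge on $[0,1]$, and let $\langle\cdot\rangle$ denote the expectation after the substitution $z_j=\int_0^1\omega(s)^jds$. We claim that
$$R_n=(2n-1)!!\;\big\langle\text{part of weight }2n\text{ of }\mathcal E_{n+1/2}\big\rangle. \tag{20}$$
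To see this, take a smooth $Q\ge1$ that is bounded together with all its derivatives. Let $G$ be the Green function of $-\hbar^2d^2/dx^2+Q$. The Feynman–Kac formula (see Simon 1979) gives
$$2\hbar\,G(x,x)=\int_0^\infty\frac{du}{\sqrt{\pi u}}\,\Big\langle\exp\Big(-u\int_0^1Q\big(x+\hbar\sqrt{2u}\,\omega(s)\big)ds\Big)\Big\rangle.$$
The left side is a product of two solutions with Wronskian $2/\hbar$, so it satisfies the first equation in (4). By Taylor's formula the right side has an asymptotic expansion in $h$, which may be differentiated in $x$ and begins with $Q^{-1/2}$. This expansion is therefore $R$. Carrying out the integration over $u$ gives (20).

Suppose that $\sigma'_{2n}\equiv\chi(\mathcal E_{n-1/2})$ is an expression with $t(n)$ terms. We have $\partial_Q\mathcal E_\kappa=-\kappa\,\mathcal E_{\kappa+1}$, so (5) gives $R_n\equiv-(2n-1)\,\chi(\mathcal E_{n+1/2})$. Comparison with (20) shows that
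$$\chi=-(2n-3)!!\,\langle\cdot\rangle\quad\text{on }\ker\mathcal D\text{ in weight }2n. \tag{21}$$

Let $W$ be the space of real polynomials of weight $n$ killed by $\mathcal D$. Since $\mathcal D$ lowers the weight by one, $\dim W\ge p(n)-p(n-1)$. Since $\mathcal D$ is a derivation, products of two elements of $W$ lie in $\ker\mathcal D$.

For $0\ne P\in W$ we have $\langle P^2\rangle>0$. Indeed, at any nonzero path the functions $1,\omega,\dots,\omega^{n-1}$ are linearly independent, so the map $\omega\mapsto(z_1,\dots,z_n)$ is a submersion there. Its image thus contains an open set, and $P$ is nonzero at some path. Every neighbourhood of that path has positive probability.

By (21), the bilinear form $\chi(P_1P_2)$ is definite on $W$. So the matrix $\big(\chi(z^{\mu+\mu'})\big)$, with $L(\mu)=L(\mu')=n$, has rank at least $p(n)-p(n-1)$. It must have at least that many nonzero entries.

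A single $\nu$ with $L(\nu)=2n$ accounts for at most $\prod(\nu_j+1)$ entries. For any $\epsilon>0$,
$$\sum_j\log(\nu_j+1)=\sum_j\sum_{k=1}^{\nu_j}\log\Big(1+\frac1k\Big)\le2n\epsilon+\sum_{j,k\ge1}\Big(\log\Big(1+\frac1k\Big)-\epsilon j\Big)_+\le2n\epsilon+\frac1{2\epsilon}.$$
In the last step we bounded the sum over $j$ by an integral and used $\log^2(1+1/k)\le1/(k(k+1))$. Taking $\epsilon=1/(2\sqrt n)$ gives $\prod(\nu_j+1)\le e^{2\sqrt n}$, and (19) follows. □

## 5 Potentials of the form $V(x)=x^N$

For even $N$ and $\hbar=1$, condition (2) takes the form
$$\pi\left(n_q+\tfrac12\right)=\sum_{k\ge0}a_k(N)\,E^{(1/2+1/N)(1-2k)},$$
where $a_k(N)=\frac1{2\mathrm i}\oint_\gamma\sigma'_{2k}dx$ at $E=1$. Bender *et al* (1977) and Balian *et al* (1979) knew no simple law for these numbers. Formula (10) provides a linear one.

Let $Q=x^N-1$, let $(a)_j=a(a+1)\cdots(a+j-1)$, and let $\mathrm B$ be the beta function. From
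$$(x^{\ell+1}Q^{-s})'=(\ell+1-Ns)\,x^\ell Q^{-s}-Ns\,x^\ell Q^{-s-1}$$
we get, for $m=jN-\ell$,
$$w_m=\hat w_m\,[x^\ell y],\qquad\hat w_m=(-1)^j\,\frac{\big(-\frac12-\frac{\ell+1}N\big)_j}{\big(-\frac12\big)_j}.$$
By (3), $U_k$ contains only those $u_m$ for which $\ell=\ell_k$, the residue of $-2k$ modulo $N$. Shrinking $\gamma$ to the interval $[-1,1]$ in $\oint x^{\ell_k}y\,dx$, we obtain
$$a_k(N)=\frac2N\,\mathrm B\Big(\frac{\ell_k+1}N,\frac32\Big)\rho_k,\qquad\sum_{k\ge0}(1-2k)\rho_kh^k=\sum_{m\ge0}\hat w_m\,f_m(h), \tag{22}$$
with rational $\rho_k$.

For the quartic oscillator write $U=\sum_j(2j-1)!!\,(\xi_j+\eta_jx^2)\,Q^{-j}$. Then (8) becomes (see the Appendix)
$$\begin{aligned}4j\,\xi_j&=h\big[2(j-1)(4j-3)\,\eta_{j-1}+(8j-11)\,\eta_{j-2}+2\eta_{j-3}\big],\\ 2(2j-1)^2\eta_j+4(j-1)\,\eta_{j-1}&=h\big[2(j-1)(4j-5)\,\xi_{j-2}+(8j-13)\,\xi_{j-3}+2\xi_{j-4}\big],\end{aligned} \tag{23}$$
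for $j\ge1$, with $\xi_0=1$, $\eta_0=0$ and zero values at negative indices. Formula (22) becomes
$$\sum_{k\ge0}(1-2k)\rho_kh^k=\sum_{j\ge0}(1-2j)(-2)^j\Big[\big(-\tfrac34\big)_j\,\xi_j+\big(-\tfrac54\big)_j\,\eta_j\Big]. \tag{24}$$
The $\xi_j$ are even in $h$ and the $\eta_j$ are odd. Only $j\le3k$ contributes to $h^k$.

The coefficients $b_k$ of Balian *et al* (1979) are defined by $2\pi(n_q+\frac12)=\sum b_k(\Omega E^{3/4})^{1-2k}$, where $\Omega=\mathrm B(\frac14,\frac32)$. Hence $b_k=\rho_k\Omega^{2k}$ for even $k$, and $b_k=\frac{16\pi}{15}\rho_k\Omega^{2k-2}$ for odd $k$.

To end this section we show that the bit bound in (I) is nearly sharp. Let $\operatorname{ord}_2$ denote the 2-adic valuation.

**(IV)** *For $N=4$ and all $k\ge0$, $\ \operatorname{ord}_2\rho_k=-4k-\operatorname{ord}_2k!$.*

Thus at least $2n^2$ bits are needed merely to write $\rho_0,\dots,\rho_n$ as fractions.

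Let $\mathcal O=\mathbb Z[x^2,1/Q]$, and let $\mathcal H$ be the ring of series $\sum c_k(h/2)^k/k!$ with $c_k\in\mathcal O$. If $Z\in\mathcal H$ has no constant term, then $Z^i/i!\in\mathcal H$. This is the usual property of exponential generating functions with integral coefficients.

By (4), $U^2=1+hX$ with $X=(2RR''-R'^2)/4$. Therefore
$$U=1+\sum_{i\ge1}(-1)^{i-1}(2i-3)!!\,\frac{(hX/2)^i}{i!}.$$
Differentiation maps $y^{-1}\mathcal O$ into $2xy^{-1}\mathcal O$, so $U\in\mathcal H$ implies $X\in\mathcal H$. The coefficient of $h^k$ on the right involves only $U_0,\dots,U_{k-1}$. By induction on $k$ we get $U\in\mathcal H$. Since $Q$ is monic, the coefficients of $h^k$ in $\xi_j$ and $\eta_j$ have valuation at least $-k-\operatorname{ord}_2k!$.

This bound is attained at $j=3k$. Use the first equation (23) with $j=3k$ for even $k$, and the second with $j=3k+1$ for odd $k$. In both cases the last coefficient at order $h^k$ equals the last one at order $h^{k-1}$ divided by $6k$. It is therefore $1/(6^kk!)$.

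The factors multiplying $\xi_j$ and $\eta_j$ in (24) have valuation exactly $-j$. So the term $j=3k$ has valuation $-4k-\operatorname{ord}_2k!$, and every other term has a larger one. Since $1-2k$ is odd, (IV) follows. □

## 6 Conclusions

We have obtained the following results. (i) For a fixed linear equation with rational coefficients and a simple characteristic root, the first $n$ integrated WKB terms can be computed in $O(M(n)\log n)$ arithmetic operations. For polynomial potentials over $\mathbb Q$ with simple turning points the bit cost is $O(n^2\log^3n)$, and the quartic oscillator shows that the exponent 2 cannot be lowered. (ii) The logarithm of the least number of terms in the general formula for $\oint\sigma'_{2n}dx$ has exact order $\sqrt n$. (iii) For $x^N$ the coefficients of the quantization condition follow from a linear recurrence with one index.

The constants in our bounds grow with the degree of the potential, so the bounds do not apply to $a_k(N)$ with $N$ left as a variable. The exact value of $t(n)$ remains open. The complexity bounds are proved, but the algorithms have not been implemented and we report no timings.

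## Appendix

For $Q=x^4-1$ direct differentiation gives
$$(Q^{-j})'=-4jx^3Q^{-j-1},\qquad(x^2Q^{-j})'=-x\big[(4j-2)Q^{-j}+4jQ^{-j-1}\big],$$
$$(Q^{-s})'''=-4sx\,Q^{-s-1}\big[(4s+1)(4s+2)+4(s+1)(8s+7)Q^{-1}+16(s+1)(s+2)Q^{-2}\big],$$
$$(x^2Q^{-s})'''=-4sx^3Q^{-s-1}\big[(4s-2)(4s-1)+4(s+1)(8s+1)Q^{-1}+16(s+1)(s+2)Q^{-2}\big].$$
Insert these in $4U'=hy^{-1}(U/y)'''$ with $s=j+\frac12$. The coefficients of $x^3Q^{-j-1}$ and of $xQ^{-j}$ give the two equations (23).

The first orders of (23) and (24) can be worked out by hand.

| $k$ | nonzero coefficients of $h^k$ | $\rho_k$ |
|---|---|---|
| 1 | $\eta_2,\eta_3:\ \frac13,\ \frac16$ | $-\frac5{16}$ |
| 2 | $\xi_3,\dots,\xi_6:\ 1,\ \frac54,\ \frac{11}{40},\ \frac1{72}$ | $\frac{11}{512}$ |
| 3 | $\eta_5,\dots,\eta_9:\ \frac{20}{27},\ \frac{115}{108},\ \frac{113}{360},\ \frac{187}{6480},\ \frac1{1296}$ | $\frac{4697}{24576}$ |

They give the known values
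$$b_1=-\frac\pi3,\qquad b_2=\frac{11\,\Gamma(1/4)^8}{10368\,\pi^2},\qquad b_3=\frac{4697\,\Gamma(1/4)^8}{466560\,\pi}.$$
The denominators of $\rho_1,\rho_2,\rho_3$ contain $2^4$, $2^9$ and $2^{13}$, in agreement with (IV).
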